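\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fc}{\mathfrak c}
\newcommand{\TI}{T^{\rm I}}
\newcommand{\eps}{\varepsilon}
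\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Homogeneous groups that rectify a hypersurface]{Homogeneous groups that do and do not rectify a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonelli and Le Donne found, in a Carnot group of step 3, a smooth non-characteristic hypersurface that is not rectifiable by Lipschitz images of subsets of Carnot groups. They left open the case of the more general models of Cole and Pauls, the homogeneous subgroups of Carnot groups. We construct a quadric of Hausdorff dimension 12, in a group of step 2, for which we decide every such model $N$ of Hausdorff dimension 12. The quadric is purely $N$-unrectifiable if $N$ contains a nonconstant rectifiable curve, and it is $N$-rectifiable otherwise. Both halves come from theorems valid in every step. These also answer the question of Antonelli and Le Donne. Their hypersurface is purely unrectifiable by all homogeneous subgroups that share its Hausdorff and topological dimensions. If the topological dimension is left free, every $C^1_{\rm H}$-hypersurface of every Carnot group is Cole--Pauls rectifiable.
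\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{State of the art:} Euclidean spaces are poor models for rectifiability in Carnot groups \cite{AK}, and two replacements have been studied. Franchi, Serapioni and Serra Cassano \cite{FSSC} cover a set by $C^1_{\rm H}$-hypersurfaces. Pauls \cite{Pau} covers it by Lipschitz images of subsets of a Carnot group $N$ of the same Hausdorff dimension. The tangent groups of a hypersurface need not be Carnot groups, so Cole and Pauls \cite{CP} let $N$ be any homogeneous subgroup of a Carnot group.

In Heisenberg groups, vertical hyperplanes rectify sufficiently regular hypersurfaces. This was proved for $C^1$ surfaces of $\mathbb H^1$ in \cite{CP}, for smooth hypersurfaces of $\mathbb H^n$ in \cite{ALD} by means of \cite{LDY}, and for $C^{1,\alpha}_{\rm H}$-hypersurfaces in \cite{DFO}.

In the opposite direction, Antonelli and Le Donne \cite{ALD} constructed a smooth non-characteristic hypersurface $S_0$ in a Carnot group of step 3. It has topological dimension 7 and Hausdorff dimension 12, and it is purely $N$-unrectifiable for every Carnot group $N$ of Hausdorff dimension 12. For homogeneous subgroups they could exclude only bi-Lipschitz maps. Whether $S_0$ is rectifiable in the sense of Cole and Pauls was left open \cite[Remark 5.6]{ALD}. They also pointed out that snowflaked lines are admissible models, and that one may wish to fix the topological dimension \cite[Remark 3.9]{ALD}.

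\medskip
\textbf{Results:} Our main result lowers the step to 2, which is the least possible, and decides all the models of Cole and Pauls.

\begin{theorem}\label{thm:main}
There are a Carnot group of step $2$ and topological dimension $10$ and a smooth non-characteristic quadric hypersurface $S$ in it, with $\dim_HS=12$, such that the following holds for every homogeneous subgroup $N$ of any Carnot group with $\dim_HN=12$.
\begin{enumerate}
\item[(i)] If $N$ contains a nonconstant rectifiable curve, then $S$ is purely $N$-unrectifiable.
\item[(ii)] Otherwise $S$ is $N$-rectifiable.
\end{enumerate}
\end{theorem}

Every Carnot group falls under (i), so this contains \cite[Theorem 1.1]{ALD}. We deduce it from a \emph{negative} and a \emph{positive} theorem. In both, $\G$ is a Carnot group of step $s\ge2$ and Hausdorff dimension $q+1$, and $N$ is a homogeneous group of Hausdorff dimension $q$. We denote by $a(N)$ the smallest weight of $N$. It equals $1$ exactly when $N$ contains a nonconstant rectifiable curve. We call a Carnot group \emph{indecomposable} if its first layer is not the direct sum of two nonzero subspaces that commute with each other.

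\begin{theorem}\label{thm:neg}
Let $S\subseteq\G$ be a $C^1_{\rm H}$-hypersurface whose tangent groups $\TI_pS$ are indecomposable Carnot groups. If $a(N)=1$, then $\{p\in S:\TI_pS\not\cong N\}$ is purely $N$-unrectifiable.
\end{theorem}

\begin{theorem}\label{thm:pos}
A $C^1_{\rm H}$-hypersurface $S\subseteq\G$ is $N$-rectifiable in each of the following cases:
\begin{enumerate}
\item[(i)] $a(N)>s$;
\item[(ii)] $a(N)=s$ and the tangent groups of $S$ are Carnot groups.
\end{enumerate}
In particular $S$ is always $(\R,|\cdot|^{1/q})$-rectifiable, hence Cole--Pauls rectifiable.
\end{theorem}

Part (i) also holds for intrinsic Lipschitz graphs of codimension one, see Proposition \ref{prop:graph}. The two theorems answer the question of \cite{ALD}, with and without the restriction on the topological dimension.

\begin{corollary}\label{cor:ALD}
Let $\dim_HN=12$. The hypersurface $S_0$ is purely $N$-unrectifiable if $a(N)=1$. This includes every homogeneous subgroup $N$ of a Carnot group with topological dimension at least $7$. On the other hand, $S_0$ is $N$-rectifiable if $a(N)\ge3$, so it is Cole--Pauls rectifiable.
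\end{corollary}

For $S_0$ we do not decide the subgroups with $a(N)=2$. In step 2 no case is left.

\begin{corollary}\label{cor:step2}
Let $\G$ have step $2$, and let $S\subseteq\G$ be a $C^\infty$ non-characteristic hypersurface whose tangent groups are indecomposable Carnot groups. Let $N$ be a homogeneous subgroup of a Carnot group with $\dim_HN=q$. Then $S$ is $N$-rectifiable if and only if either $a(N)>1$, or $\TI_pS\cong N$ for $\HH^q$-a.e.\ $p\in S$.
\end{corollary}

\textbf{Comments and ideas of the proofs:} As in \cite{ALD}, the tangent groups of our example run through uncountably many isomorphism classes. We tell them apart by their Pfaffians, which define elliptic curves. The Pfaffian invariant goes back to Scheuneman \cite{Sch}, and du Sautoy \cite{dS} built a step-2 group from an elliptic curve in a similar way.

The argument of \cite{ALD} uses Pansu's differentiability theorem, which fails when $N$ is not a Carnot group. For Theorem \ref{thm:neg} we differentiate only along the first layer of $N$, which may be a single line. A blow-up is then regular in the sense of David and Semmes \cite[Chapter 12]{DS}, and it intertwines the horizontal flows. For bi-Lipschitz maps, such affine behaviour along cosets is used in \cite{DFX}. We compare volumes of intersections of conjugated balls, and conclude that a horizontal vector and its image act with the same nontrivial graded Jordan blocks. This computation is modelled on that of the slow entropy of unipotent flows \cite{KVW}. It forces the first layer of the tangent group to split.

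For Theorem \ref{thm:pos} we build a map one scale at a time, keeping the image measure dominated by surface measure at the current scale. A random perturbation spreads the mass, and Moser's flow \cite{Mo} corrects its density. The local lemma selects a perturbation that works everywhere, as in the proof of Assouad's theorem in \cite{NN}. The borderline case $a(N)=s$ also needs a corrugation in the style of Nash \cite{Na}, which we arrange to preserve volume on average. For H\"older maps into Carnot groups beyond the exponent $1/s$, see \cite{WY}. The closest Euclidean results are the sharp H\"older surjections between cubes in \cite{BP,Sh}, obtained by different methods.

\medskip
\textbf{Structure of the paper:} Section \ref{sec:prel} fixes notation and states the tools we quote. Section \ref{sec:rect} defines $N$-rectifiability and derives an algebraic obstruction to it. Section \ref{sec:alg} constructs the Lie algebra of the example. The negative results are proved in Section \ref{sec:neg} and the positive ones in Section \ref{sec:pos}.

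\section{Preliminaries}\label{sec:prel}

\subsection{Homogeneous groups}
A \emph{homogeneous group} is a simply connected Lie group $N$ with a grading $\fn=\bigoplus_{b\ge1}\fn_b$ of its Lie algebra, where $b$ is real and $[\fn_b,\fn_{b'}]\subseteq\fn_{b+b'}$. The \emph{weights} are the numbers $b$ with $\fn_b\ne0$. The dilation $\delta_r$ multiplies $\fn_b$ by $r^b$. We call $N$ a \emph{Carnot group} if $\fn_1$ generates $\fn$. Homogeneous subgroups of Carnot groups have integer weights. Isomorphisms are required to preserve the gradings.

We use exponential coordinates, and write $0$ for the identity and $e^X$ for $\exp X$. By \cite{HS} there is a left-invariant distance $d$ that $\delta_r$ scales by the factor $r$. For any such distance, $\|x\|:=d(0,x)$ is comparable to $\max_i|x_i|^{1/b_i}$, where $b_i$ is the weight of the coordinate $x_i$. We have $\dim_HN=\sum_b b\dim\fn_b$. The Hausdorff measure of this dimension is a multiple of Lebesgue measure, and it is bi-invariant.

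Applying \cite{HS} to the weights divided by $a(N)$, we may choose $d$ so that $d^{a(N)}$ is still a distance. Hence $N$ has no nonconstant rectifiable curve if $a(N)>1$. If $0\ne X\in\fn_1$, then $t\mapsto e^{tX}$ is such a curve.

Balls are closed, and $E^\delta$ is the closed $\delta$-neighbourhood of $E$. We write $A\sim B$ when $A/B$ lies between two positive constants.

\subsection{Hypersurfaces and intrinsic Lipschitz graphs}\label{sub:graphs}
Let $\G$, $s$, $q$ be as in the introduction. A \emph{$C^1_{\rm H}$-hypersurface} $S$ is locally the zero set of a continuous function $f$ whose derivatives $Xf$, $X\in\fg_1$, are continuous and do not vanish simultaneously. Smooth non-characteristic hypersurfaces are those for which $f$ can be taken smooth. The \emph{tangent group} $\TI_pS$ is the homogeneous subgroup with Lie algebra
\[
\{X\in\fg_1:Xf(p)=0\}\oplus\fg_2\oplus\dots\oplus\fg_s .
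\]
It has Hausdorff dimension $q$.

Let $\fg=\fw\oplus\R X_0$, where $X_0\in\fg_1$ and $\fw$ is the Lie algebra of a homogeneous subgroup $\W$. For $\varphi:\W\to\R$ put $\Phi(y):=ye^{\varphi(y)X_0}$. The set $\Gamma=\Phi(\W)$ is an \emph{intrinsic $L$-Lipschitz graph} if $|\tau|\le L\|w\|$ whenever $w\in\W$ and both $p$ and $pwe^{\tau X_0}$ lie in $\Gamma$. This class is invariant under left translations and dilations.

Let $c_\tau(w):=e^{\tau X_0}we^{-\tau X_0}$. This automorphism of $\W$ preserves Lebesgue measure $\nu$. For $y\in\W$ and $r>0$ define the \emph{chart}
\[
\psi_{y,r}:\W\to\W,\qquad\psi_{y,r}(w):=y\,c_{\varphi(y)}(\delta_rw).
\]
It is a polynomial diffeomorphism with Jacobian $r^q$. If $y'=\psi_{y,r}(w)$ and $\tau=(\varphi(y')-\varphi(y))/r$, direct computation gives
\begin{equation}\label{eq:trans}
\Phi(y')=\Phi(y)\,\delta_r(we^{\tau X_0}),\qquad|\tau|\le L\|w\|,\qquad\psi_{y,r}^{-1}\psi_{y',r}(w')=w\,c_\tau(w').
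\end{equation}
In particular
\begin{equation}\label{eq:dist}
d\big(\Phi(y),\Phi(\psi_{y,r}(w))\big)\sim r\|w\|.
\end{equation}
So $\Phi$ is a homeomorphism onto $\Gamma$, and $\Phi_\#\nu$ gives mass $\sim r^q$ to balls of radius $r$ in $\Gamma$. Thus $\Phi_\#\nu$ is comparable to $\HH^q|_\Gamma$. We need the following form of the implicit function theorem.

\begin{lemma}\label{lem:flat}
Let $p$ be a point of a $C^1_{\rm H}$-hypersurface $S$, let $\W=\TI_pS$, and let $X_0\in\fg_1\setminus\fw$. For every $L>0$, the set $S$ coincides near $p$ with an intrinsic $L$-Lipschitz graph. Moreover, if $p_j\in S$, $r_j\to0$ and $\delta_{1/r_j}(p^{-1}p_j)\to v$, then $v\in\W$.
\end{lemma}

\begin{proof}
Assume $p=0$ and $X_0f(0)=1$, and let $x_0(we^{\tau X_0}):=\tau$. The function $u_r:=r^{-1}f\circ\delta_r-x_0$ vanishes at $0$, and its horizontal derivatives tend to $0$ locally uniformly as $r\to0$. Hence $u_r\to0$ locally uniformly, which gives the last claim.

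Let $\chi$ be a smooth cutoff equal to $1$ near $0$. Given $\eta>0$, the function $\chi u_r$ is $\eta$-Lipschitz on $\G$ for small $r$. If $\eta$ is small, $\Gamma:=\{x_0+\chi u_r=0\}$ meets each line $ye^{\R X_0}$ exactly once. If $z$ and $zwe^{\tau X_0}$ lie in $\Gamma$, then $|\tau|\le\eta(\|w\|+|\tau|\,\|e^{X_0}\|)$, so $|\tau|\le2\eta\|w\|$. The graph $\delta_r\Gamma$ agrees with $S$ near $0$.
\end{proof}

\subsection{Three tools}\label{sub:tools}
The first tool is a special case of the Pansu--Magnani theorem \cite[Theorem 3.9]{Mag}. If $A\subseteq\R$ is measurable and $f:A\to\G$ is Lipschitz, then for a.e.\ $t\in A$ there is $v\in\fg_1$ with $d(f(t+h),f(t)e^{hv})=o(h)$ as $h\to0$, $t+h\in A$.

For the second, let $\sigma$ and $\nu$ be Radon measures on a proper metric space, with $\sigma$ compactly supported. We write
\[
\sigma\preceq_\delta\nu\quad\text{if}\quad\sigma(E)\le\nu(E^\delta)\text{ for every bounded Borel set }E.
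\]
In that case there is a measure $\pi$ on $\{(y,y'):d(y,y')\le\delta\}$ with first marginal $\sigma$ and second marginal at most $\nu$. For equal masses this is Strassen's theorem \cite[Theorem 11]{Str}, which holds for any closed relation. To reduce to that case, restrict $\nu$ to $(\operatorname{spt}\sigma)^\delta$ and give $\sigma$ the missing mass at an extra point related to every point.

The third is the Lov\'asz local lemma \cite[Chapter 5]{AS}. Suppose that each of finitely many events has probability at most $1/(3(D+1))$ and is independent of the family formed by all but at most $D$ of the others. Then with positive probability none of them occurs.

\section{Notions of rectifiability}\label{sec:rect}

\begin{definition}
Let $N$ be a homogeneous group with $\dim_HN=q$. A set $E\subseteq\G$ is \emph{$N$-rectifiable} if countably many Lipschitz images of subsets of $N$ cover $\HH^q$-almost all of it. It is \emph{purely $N$-unrectifiable} if $\HH^q(f(A))=0$ for every Lipschitz map $f:A\subseteq N\to E$. A set of Hausdorff dimension $q$ is \emph{Cole--Pauls rectifiable} if it is $N$-rectifiable for some such $N$ that is a homogeneous subgroup of a Carnot group.
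\end{definition}

\begin{remark}
One may equivalently ask for a single Lipschitz map. Indeed, we can take the domains bounded, dilate them to make the maps $1$-Lipschitz, and translate them far apart.
\end{remark}

\subsection{Blow-ups}
Let $\fh\subseteq\fn$ be the subalgebra generated by $\fn_1$, and let $H=\exp\fh$.

\begin{definition}
Let $N$ and $W$ be homogeneous groups of Hausdorff dimension $q$. A map $F:N\to W$ with $F(0)=0$ is \emph{regular equivariant} if there are $\Lambda\ge1$ and a graded homomorphism $\iota:H\to W$ such that
\begin{enumerate}
\item[(R1)] $F$ is $\Lambda$-Lipschitz;
\item[(R2)] $\HH^q(F^{-1}(B(y,r)))\le\Lambda r^q$ for all $y\in W$ and $r>0$;
\item[(R3)] $F(xh)=F(x)\iota(h)$ for all $x\in N$ and $h\in H$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:reg}
By (R2) we have $F_\#\HH^q\le C\HH^q$. Moreover $F^{-1}(B(y,r))$ is covered by $C$ balls of radius $r$. Indeed, points of this set at mutual distance greater than $r$ are centres of disjoint balls of radius $r/2$ inside $F^{-1}(B(y,2\Lambda r))$. In particular the homogeneous subgroup $\ker\iota$ is bounded, so $\iota$ is injective.
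\end{remark}

\begin{lemma}\label{lem:blow}
Let $E$ be a Borel subset of a $C^1_{\rm H}$-hypersurface $S$. If $E$ is not purely $N$-unrectifiable, then there are $p\in E$ and a regular equivariant map $N\to\TI_pS$.
\end{lemma}

\begin{proof}
Let $f:A\to E$ be Lipschitz with $\HH^q(f(A))>0$. We may assume that $A$ is bounded and that $E$ lies in an intrinsic Lipschitz graph $\Gamma$. Extending $f$ to $\overline A$ and replacing $A$ by $f^{-1}(E)$, we may assume that $A$ is Borel.

Lipschitz maps send null sets to null sets, so $f_\#(\HH^q|_A)$ is not singular with respect to $\HH^q|_\Gamma$. Hence its restriction to some Borel set is nonzero and at most $C\HH^q|_\Gamma$. In the preimage of that set choose a compact set $K$ of positive measure. Then
\begin{equation}\label{eq:frost}
\HH^q\big(K\cap f^{-1}(B(y,r))\big)\le Cr^q\qquad\text{for all }y\in\G,\ r>0.
\end{equation}

Let $X$ range over a basis of $\fn_1$. Apply the Pansu--Magnani theorem on each line $xe^{\R X}$, and then the theorems of Fubini, Egorov and Lusin. After shrinking $K$, we get continuous maps $v_X:K\to\fg_1$ such that
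\begin{equation}\label{eq:diff}
d\big(f(xe^{tX}),f(x)e^{tv_X(x)}\big)=o(t)\quad\text{as }t\to0,\text{ uniformly for }x,\,xe^{tX}\in K.
\end{equation}

Let $z\in K$ be a density point and let $p=f(z)$. On $K_j:=\delta_j(z^{-1}K)$ define $f_j(x):=\delta_j(p^{-1}f(z\delta_{1/j}x))$. These maps are uniformly Lipschitz, and $1_{K_j}\to1$ in $L^1_{\rm loc}$. Along a subsequence there is a Lipschitz map $F:N\to\G$ such that $f_j(x_j)\to F(x)$ whenever $K_j\ni x_j\to x$. We have $F(0)=0$, and $F(N)\subseteq\TI_pS$ by Lemma \ref{lem:flat}.

If $Z\subseteq F^{-1}(B(y,r))$ is compact, then $f_j(Z\cap K_j)\subseteq B(y,2r)$ for large $j$. So \eqref{eq:frost} gives (R2). Given $x$ and $t$, right invariance of the measure provides $x_j\to x$ with $x_j,x_je^{tX}\in K_j$. So \eqref{eq:diff} gives $F(xe^{tX})=F(x)e^{tv_X(z)}$. The elements $h$ such that $F(xh)=F(x)F(h)$ for all $x$ form a subgroup. It contains each $e^{tX}$, hence it contains $H$. Thus (R3) holds with $\iota=F|_H$, which is graded because it maps the first layer into the first layer.
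\end{proof}

\subsection{Rigidity of regular equivariant maps}
Fix a regular equivariant map $F:N\to W$. We also write $\iota$ for the induced map $\fh\to\fw$. Given $h_1,\dots,h_m\in H$ and $r_1,\dots,r_m>0$, consider the left-invariant distances
\[
D(x,x'):=\max_i\frac{d(xh_i,x'h_i)}{r_i}\ \text{ on }N,\qquad D'(y,y'):=\max_i\frac{d(y\iota(h_i),y'\iota(h_i))}{r_i}\ \text{ on }W.
\]
Let $V(c)$ and $V'(c)$ be the $\HH^q$-measures of their balls of radius $c$.

\begin{lemma}\label{lem:vol}
We have $V(1)\le CV'(\Lambda)$ and $V'(1)\le CV(2)$, where $C$ depends on $F$ and $m$ but not on the $h_i$ and $r_i$.
\end{lemma}

\begin{proof}
By (R1) and (R3), $F$ is $\Lambda$-Lipschitz from $D$ to $D'$. Together with $F_\#\HH^q\le C\HH^q$ this gives the first inequality.

Fix $y\in W$. If $D'(F(x),y)\le1$, then $xh_i\in F^{-1}(B(y\iota(h_i),r_i))$ for each $i$. By Remark \ref{rem:reg}, the set of such $x$ is covered by $C^m$ sets of $D$-diameter at most $2$. So it has measure at most $C^mV(2)$. Apply Fubini's theorem to $\{(x,y):\|x\|\le R,\ D'(F(x),y)\le1\}$. For large $R$ we have $\|y\|\le2\Lambda R$ on this set. Therefore $R^qV'(1)\le C(2\Lambda R)^qC^mV(2)$.
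\end{proof}

\begin{lemma}\label{lem:rank}
For every $X\in\fn_1$ and every $b\ge1$ we have $\dim[X,\fn_b]=\dim[\iota X,\fw_b]$.
\end{lemma}

\begin{proof}
The nilpotent operator $-\ad_X$ raises weights by $1$, so it has a Jordan basis of homogeneous vectors. This basis is a union of chains $E_0,\dots,E_l$ with
\[
-[X,E_k]=E_{k-1},\qquad E_{-1}=0,\qquad E_k\in\fn_{u-k},
\]
where $l$ and $u$ depend on the chain. We say that $E_k$ has \emph{type} $(k,u)$. Note that $u\ge k+1$. Choose such a basis for $\iota X$ on $\fw$ as well. Since $\dim[X,\fn_b]$ counts the basis vectors with $k\ge1$ and $u-k=b$, it suffices to prove that each type with $k\ge1$ occurs equally often in the two bases.

Fix an integer $n\ge1$ and $\beta\in(0,1)$, and let $m=n+\dim\fn+\dim\fw$. For $T\ge1$ take
\[
h_i=e^{iTX},\qquad r_i=1\ \text{ if }i\le n,\qquad r_i=T^\beta\ \text{ if }n<i\le m.
\]
We claim that for each fixed $c$, with constants independent of $T$,
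\begin{equation}\label{eq:exponent}
V(c)\sim T^{\gamma},\qquad\gamma=\sum\big(\min\{\lfloor k/n\rfloor,\beta u\}-k\big).
\end{equation}
The sum runs over the basis vectors, and $(k,u)$ is the type.

It is enough to treat one chain. To $x=\sum x_kE_k$ associate the polynomial $P(t)=\sum x_kT^kt^k/k!$. The coefficient of $E_j$ in $h_i^{-1}xh_i=e^{-iT\ad_X}x$ is $T^{-j}P^{(j)}(i)$. Up to constant factors, the ball is therefore described by
\begin{equation}\label{eq:constraints}
|P^{(j)}(i)|\le T^j\quad(i\le n),\qquad|P^{(j)}(i)|\le T^{j+\beta(u-j)}\quad(i>n),
\end{equation}
for $0\le j\le l$. For each $k\in\{0,\dots,l\}$ we select one of these functionals. Write $k=nj+i-1$ with $1\le i\le n$. Select $P^{(j)}(i)$ if $j\le\beta u$, and $P(n+1+k)$ otherwise. Its bound in \eqref{eq:constraints} is $T^{\gamma_k}$, where $\gamma_k=\min\{\lfloor k/n\rfloor,\beta u\}$.

At each node the selected orders of derivative form an initial segment. By Hermite interpolation, the selected functionals form a basis of the dual of the polynomials of degree at most $l$, and this basis does not depend on $T$. Every other exponent in \eqref{eq:constraints} is at least $\beta u$ or at least $\lfloor l/n\rfloor$, hence at least $\max_k\gamma_k$. So the selected inequalities imply the others up to a constant, and the set of admissible $P$ has volume $\sim T^{\sum\gamma_k}$. The map $x\mapsto P$ has determinant $\sim T^{\sum k}$. This proves \eqref{eq:exponent}.

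The same formula holds in $W$. By Lemma \ref{lem:vol}, the two exponents agree for all $n$ and $\beta$. Let $\Delta(k,u)$ be the difference between the two multiplicities of the type $(k,u)$. Suppose that $\Delta(k,\cdot)\ne0$ for some $k\ge1$, and take $n$ to be the largest such $k$. The terms with $k<n$ do not depend on $\beta$. Hence $\sum_u\Delta(n,u)\min\{1,\beta u\}$ is constant for $\beta\in(0,1)$. Its slope jumps by $-u\Delta(n,u)$ at the point $1/u\in(0,1)$. So $\Delta(n,\cdot)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $W$ is a Carnot group, then $\fw_1=\iota\fn_1\oplus U$ for a subspace $U$ with $[U,\iota\fn_1]=0$. If moreover $W$ is indecomposable and $\fn_1\ne0$, then $N\cong W$.
\end{proposition}

\begin{proof}
We first show that $H$ is normal in $N$. Let $X\in\fn_1$. Lemma \ref{lem:rank} with $b=1$ and the injectivity of $\iota$ give
\begin{equation}\label{eq:first}
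[\iota X,\fw_1]=[\iota X,\iota\fn_1].
\end{equation}
As this holds for all $X$, the layer $\fw_1$ normalizes $\iota\fh$. Since $\fw_1$ generates $\fw$, the subalgebra $\iota\fh$ is an ideal. Then $\iota\fh+\ker\ad_{\iota X}$ is a subalgebra. It contains $\fw_1$ by \eqref{eq:first}, so it equals $\fw$. Summing Lemma \ref{lem:rank} over $b$, we obtain
\[
\dim[X,\fn]=\dim[\iota X,\fw]=\dim[\iota X,\iota\fh]=\dim[X,\fh].
\]
Thus $[X,\fn]\subseteq\fh$ for all $X\in\fn_1$, and $\fh$ is an ideal of $\fn$.

Fix $x\in N$. For $h\in H$ put $h'=xhx^{-1}\in H$. Since $xh=h'x$,
\[
\|\iota(h')^{-1}F(x)\iota(h)\|=d(F(h'),F(h'x))\le\Lambda\|x\|.
\]
So the polynomial map $h\mapsto\iota(h')^{-1}F(x)\iota(h)$ is bounded, and hence constant. This means that $F(x)\iota(h)F(x)^{-1}=\iota(xhx^{-1})$. Take $h=e^X$ with $X\in\fn_1$ and compare the components of weight $2$. Denoting first-layer components by the subscript $1$, we get $[F(x)_1-\iota x_1,\iota X]=0$.

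Hence $F(x)_1\in\iota\fn_1+U'$ for all $x$, where $U'=\{v\in\fw_1:[v,\iota\fn_1]=0\}$. By Remark \ref{rem:reg}, $F(N)$ is not a null set, so $\iota\fn_1+U'=\fw_1$. We take for $U$ a complement of $\iota\fn_1$ contained in $U'$.

Under the additional assumptions $U=0$, so $\iota:H\to W$ is an isomorphism. Then $\dim_HH=q=\dim_HN$, which forces $H=N$.
\end{proof}

\section{A step-2 algebra with uncountably many non-isomorphic Carnot subalgebras}\label{sec:alg}

\begin{definition}\label{def:alg}
Let $\fg=\fg_1\oplus\fg_2$, where $\fg_1$ has basis $X_0,X_1,X_2,X_3,Y_1,Y_2,Y_3$ and $\fg_2$ has basis $Z_1,Z_2,Z_3$. Up to antisymmetry, the nonzero brackets of basis vectors are
\begin{gather*}
[X_0,Y_1]=-Z_3,\qquad[X_1,Y_1]=Z_1,\qquad[X_1,Y_3]=Z_2,\\
[X_2,Y_1]=Z_2,\qquad[X_2,Y_2]=Z_1,\qquad[X_3,Y_2]=Z_3,\qquad[X_3,Y_3]=Z_3-Z_1.
\end{gather*}
For $\lambda\in\R$ let $\fw^\lambda:=\operatorname{span}\{X_1+\lambda X_0,X_2,X_3,Y_1,Y_2,Y_3\}\oplus\fg_2$.
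\end{definition}

The Jacobi identity holds because all brackets are central. The corresponding group has step 2, topological dimension 10 and Hausdorff dimension 13.

\begin{proposition}\label{prop:alg}
Each $\fw^\lambda$ is the Lie algebra of an indecomposable Carnot group. Each isomorphism class contains $\fw^\lambda$ for only finitely many $\lambda$.
\end{proposition}

\begin{proof}
The brackets $[X_2,Y_2]$, $[X_2,Y_1]$, $[X_3,Y_2]$ span $\fg_2$, so the first layer generates. For $\xi=(\xi_1,\xi_2,\xi_3)\in\fg_2^*$ consider the skew form $\xi([\cdot,\cdot])$ on $\fw^\lambda_1$. Up to sign, its Pfaffian is
\[
P_\lambda(\xi)=\det\begin{pmatrix}\xi_1-\lambda\xi_3&0&\xi_2\\ \xi_2&\xi_1&0\\0&\xi_3&\xi_3-\xi_1\end{pmatrix}=\xi_2^2\xi_3-\xi_1(\xi_1-\xi_3)(\xi_1-\lambda\xi_3).
\]
This cubic is irreducible, since $\xi_3$ does not divide it and $t(t-1)(t-\lambda)$ is not a square. A splitting of $\fw_1^\lambda$ into two nonzero commuting subspaces would make all the forms block diagonal. The blocks would have even size because $P_\lambda\ne0$, and their Pfaffians would factor $P_\lambda$. So there is no such splitting.

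An isomorphism $\fw^\lambda\to\fw^{\lambda'}$ makes the curves $\{P_\lambda=0\}$ and $\{P_{\lambda'}=0\}$ projectively equivalent. For $\lambda\ne0,1$ the first is a smooth cubic with $j$-invariant
\[
256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2},
\]
see \cite[IV.4]{Har}. This function takes each value at most six times.
\end{proof}

\section{Main negative results}\label{sec:neg}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
The codimension-one graded subalgebras of $\fg$ isomorphic to $\fn$ form a $\sigma$-compact set, as they are the images of injective graded homomorphisms $\fn\to\fg$. Since $p\mapsto\TI_pS$ is continuous, $E=\{p:\TI_pS\not\cong N\}$ is Borel. If $E$ were not purely $N$-unrectifiable, Lemma \ref{lem:blow} would give $p\in E$ and a regular equivariant map $N\to\TI_pS$. Proposition \ref{prop:rigid} would then give $\TI_pS\cong N$, a contradiction.
\end{proof}

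\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
In the group of Definition \ref{def:alg}, let $x_i$ be the exponential coordinate of $X_i$ and set
\begin{equation}\label{eq:S}
S:=\{2x_0=x_1^2\}.
\end{equation}
For $f=2x_0-x_1^2$ we have $X_0f=2$ and $X_1f=-2x_1$, and the other horizontal derivatives vanish. So $S$ is non-characteristic and has Hausdorff dimension 12. The Lie algebra of $\TI_pS$ is $\fw^{x_1(p)}$.

By Proposition \ref{prop:alg}, the set $\{p:\TI_pS\cong N\}$ lies in finitely many sets $S\cap\{x_1=\lambda\}$. Each of them is a coset of the subgroup $\{x_0=x_1=0\}$, whose Hausdorff dimension is 11. So they are $\HH^{12}$-null. The rest of $S$ is purely $N$-unrectifiable by Theorem \ref{thm:neg}.
\end{proof}

\begin{proof}[Proof of the negative part of Corollary \ref{cor:ALD}]
In the coordinates of \cite[Remark 5.3]{ALD} we have $S_0=\{x_0+x_2^3/3=0\}$. Its tangent group at $x$ is a Carnot group with layers of dimensions $3,3,1$, which is the member with parameter $-x_2^2$ of Gong's family 147E. In that family each isomorphism class occurs for finitely many parameters \cite[Remark 4.2]{ALD}.

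In such a group the bracket $\Lambda^2\fw_1\to\fw_2$ is onto, hence injective. So independent horizontal vectors never commute, and the group is indecomposable. The sets $S_0\cap\{x_2=\lambda\}$ are again cosets of Hausdorff dimension 11, and we conclude as above. Finally, seven or more positive integer weights with sum 12 must include the weight $1$.
\end{proof}

\section{Rectifiability by groups without horizontal directions}\label{sec:pos}

Theorem \ref{thm:pos} will follow from a statement about graphs. We use the notation of Section \ref{sub:graphs}.

\begin{proposition}\label{prop:graph}
Let $\Gamma$ be an intrinsic $L$-Lipschitz graph over $\W$, let $\dim_HN=q$, and put $a=a(N)$. Then $\Gamma$ is $N$-rectifiable if $a>s$. The same holds if $a=s$, the group $\W$ is a Carnot group, and $L\le L_0$, where $L_0=L_0(\G,\W,X_0)>0$.
\end{proposition}

\subsection{The geometry of a graph at one scale}
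We identify $\Gamma$ with $\W$ through $\Phi$. Thus $d$, balls and neighbourhoods in $\W$ now refer to the distance of $\Gamma$. Constants may depend on $\G$, $\W$, $X_0$ and $\max\{L,1\}$.

Fix a Euclidean norm on $\fw$ with orthogonal layers. For a tangent vector $v$ at $y$ put
\[
\Theta(v):=d\psi_{y,1}^{-1}(v)\in\fw,\qquad|v|_r:=|\delta_{1/r}\Theta(v)|=|d\psi_{y,r}^{-1}(v)|.
\]
Let $\theta$ be the component of $\Theta$ in $\fg_s$, and let $\rho_r$ be the length distance of $|\cdot|_r$. By \eqref{eq:trans}, on bounded subsets of any chart $\psi_{y,r}$ the norm $|\cdot|_r$ is uniformly comparable to the Euclidean norm. Using also \eqref{eq:dist}, we get for $M\ge1$
\begin{equation}\label{eq:scales}
d\le Cr(1+\rho_r),\qquad\rho_{r/M}\le M^s\rho_r,\qquad|v|_{1/M}\le M^s|\theta(v)|+M^{s-1}|v|_1.
\end{equation}

Dilating the graph reduces any scale $r$ to $r=1$. At that scale, derivatives are measured on bounded subsets of the charts $\psi_{y,1}$. By \eqref{eq:trans}, the transition maps between nearby charts have uniformly bounded derivatives of each order.

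Let $\{y_i\}$ be a maximal $1$-separated set and put $\psi_i=\psi_{y_i,1}$. Fix concentric open Euclidean balls $O_0\Subset O_1\Subset O_2\Subset O_3$ such that $B(y_i,1)\subseteq\psi_i(\frac12O_0)$ for all $i$. Divide the indices into a bounded number of \emph{colours}, so that the sets $\psi_i(O_3)$ of each colour are disjoint.

The left-invariant field of $A\in\fw$ is divergence free, so its contraction with the volume form is exact. Here $\dim\fw\ge2$. Cutting off a primitive, we get a smooth divergence-free field, compactly supported in $O_3$ and equal to $A$ on $O_2$. Push it forward by all the $\psi_i$ of a colour $\fc$ and call the sum $A^\fc$. This field is divergence free and has bounded derivatives of each order.

Below, $\Omega$ denotes a torus $(\R/2\pi\mathbb Z)^J$ of bounded dimension, and $\PP$ is its Haar probability measure.

\subsection{Spreading a measure}

\begin{lemma}\label{lem:spread}
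There are $\eps,C>0$ with the following property. If $r>0$ and $\sigma\preceq_{\eps r}\nu$, then there is $P:\W\times\Omega\to\W$ such that $P_\#(\sigma\otimes\PP)\le\nu$, $d(P(y,\omega),y)\le Cr$, and
\[
\rho_r(P(y,\omega),P(y',\omega'))\le C\rho_r(y,y')+C|\omega-\omega'|.
\]
\end{lemma}

\begin{proof}
Let $r=1$. List the fields $A^\fc$, for all colours and for $A$ in a basis of $\fw$, as $V_1,\dots,V_l$. For $h\in\R^l$ let $T_h$ be the time-one flow of $\sum h_jV_j$. It preserves $\nu$.

Given $y\in B(y_i,1)$, write $h=(h',h'')$, where $h'$ collects the coefficients belonging to the colour of $i$. In the chart $\psi_i$, the differential of $h\mapsto(T_hy,h'')$ at $0$ has a bounded inverse. So for a uniform $h_0>0$ this map is a diffeomorphism on $\{|h|<h_0\}$, and its inverse has bounded derivatives of each order.

Put $h_j(\omega)=c\sum_{k=1}^4\dist(\omega_{jk},2\pi\mathbb Z)$ with $c>0$ small. Each $h_j$ is a sum of four independent uniform variables. So $h(\omega)$ has a $C^2$ density $g$, compactly supported in $\{|h|<h_0\}$. Let $\lambda_y$ be the law of $T_{h(\omega)}y$. Then $\int\lambda_y\,d\nu(y)=\nu$.

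For a tangent vector $v$ at $y$, push the vector measure $dT_h(v)g(h)\,dh$ forward by $h\mapsto T_hy$. Changing variables as above and integrating out $h''$, we see that the result is $\xi_v\nu$. Here $\xi_v$ is a vector field supported in $B(y,C)$, with $C^2$ norm at most $C|v|_1$. For a test function $u$, the derivative of $y\mapsto\int u\,d\lambda_y$ along $v$ equals $\int du(\xi_v)\,d\nu$.

If $d(y,y')\le\eps\le1$, the segment from $y'$ to $y$ in the chart $\psi_{y',1}$ has length at most $C\eps$. Integrating along it gives
\[
\lambda_y-\lambda_{y'}=-(\dv\xi_{y,y'})\,\nu,
\]
where $\xi_{y,y'}$ is supported in $B(y',C)$ and has $C^2$ norm at most $C\eps$.

Take the measure $\pi$ of Section \ref{sub:tools} and set $\xi=\int\xi_{y,y'}\,d\pi$. This field has compact support. Since the second marginal of $\pi$ is at most $\nu$, its $C^2$ norm is at most $C\eps$, and
\[
\int\lambda_y\,d\sigma(y)\le(1-\dv\xi)\,\nu.
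\]
Fix $\eps$ so small that $u_t:=1-(1-t)\dv\xi\ge\frac12$ for $t\in[0,1]$. The fields $Y_t=-\xi/u_t$ are bounded in $C^1$ and satisfy $\partial_tu_t+\dv(u_tY_t)=0$. So their time-one flow $\Psi$ takes $u_0\nu$ to $\nu$. The map $P(y,\omega)=\Psi(T_{h(\omega)}y)$ satisfies $P_\#(\sigma\otimes\PP)\le\nu$. It has bounded displacement and bounded first derivatives, which gives the other two claims.
\end{proof}

\subsection{A corrugation that preserves volume on average}
Passing from $\rho_r$ to $\rho_{r/M}$ costs a factor $M^s$. When $a=s$ we need to replace this by a small multiple of $M^s$.

\begin{lemma}\label{lem:corr}
Suppose that $\W$ is a Carnot group. There are constants $C,m$ and $t_0\in(0,1)$ with the following property. If $0<t\le t_0$ and $L\le t^{m+1}$, then for every $r>0$ there is $Q:\W\times\Omega\to\W$ such that $Q_\#(\nu\otimes\PP)=\nu$, $d(Q(y,\omega),y)\le Cr$, and, for all $M\ge1$,
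\[
\rho_{r/M}(Q(y,\omega),Q(y',\omega'))\le C(tM^s+t^{-m}M^{s-1})\rho_r(y,y')+Ct^{-m}M^s|\omega-\omega'|.
\]
\end{lemma}

\begin{proof}
Let $r=1$.

\emph{Step 1: decomposition of $\theta$.} Let $\Theta_i$ be the left Maurer--Cartan form of $\W$, transported by the chart $\psi_i$, and let $\theta_i$ be its component in $\fg_s$. By \eqref{eq:trans}, on $\psi_i(O_3)$ we have $\Theta=\Ad(e^{-\tau X_0})\Theta_i$ with $|\tau|\le CL$. Hence
\begin{equation}\label{eq:thetai}
\theta=\theta_i+O(L)\quad\text{on }\psi_i(O_3).
\end{equation}
Take a smooth partition of unity $\chi_i$ with bounded derivatives, subordinate to the sets $\psi_i(O_0)$. Then $\theta=\sum\chi_i\theta_i+O(L)$.

Since $\W$ is a Carnot group, $\fg_s$ has a basis of brackets $[A,B]$ with $A\in\fw_1$ and $B\in\fw_{s-1}$. Expand $\chi_i\theta_i$ in this basis and in the differentials of the coordinates of $\psi_i$. Multiply these coordinates by a cutoff that equals $1$ on $O_0$ and is supported in $O_1$, and sum over each colour. In this way $\sum\chi_i\theta_i$ becomes a sum of boundedly many terms $\sin\alpha\,d\zeta\,[A,B]$, each attached to a colour. We rescale $\zeta$ so that $|\sin\alpha|\le\frac12$. Then $\alpha$ and $\zeta$ are smooth and bounded in $C^1$, and $\zeta$ is supported in the sets $\psi_i(O_1)$ of its colour.

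For each term introduce an independent uniform angle $\beta$, and write
\[
\sin\alpha\,d\zeta=\sin(\alpha+\beta)\,d(\zeta\cos\beta)+\cos(\alpha+\beta)\,d(-\zeta\sin\beta).
\]
Here and below, differentials are taken in $y$. After relabelling,
\begin{equation}\label{eq:decomp}
\theta=\sum_{j=1}^mp_j\,d\zeta_j\,[A_j,B_j]+O(L),
\end{equation}
where the $j$-th term has a colour $\fc_j$. The purpose of the angles is that the law of $(p_1(y),\dots,p_m(y))$ does not depend on $y$.

\emph{Step 2: the map.} Take further independent uniform angles $\beta'_j$, and let $\omega$ consist of all the angles. Put
\[
\vartheta_j=2t^{-2j}\zeta_j+\beta_j',\qquad b_j(y,\omega)=t^j(p_j\cos\vartheta_j,\ \sin\vartheta_j)\in\R^2.
\]
For $b\in(\R^2)^m$ let $R(y,b)$ be obtained from $y$ by applying the time-one flows of $b_{j1}A_j^{\fc_j}+b_{j2}B_j^{\fc_j}$, in the order $j=1,\dots,m$. Set $Q(y,\omega)=R(y,b(y,\omega))$.

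Given the angles $\beta$, the $\vartheta_j$ are independent and uniform modulo $2\pi$. So the law of $b(y,\cdot)$ does not depend on $y$. Each map $R(\cdot,b)$ preserves $\nu$, and therefore $Q_\#(\nu\otimes\PP)=\nu$. The displacement of $Q$ is bounded, and its first derivatives in $y$ and $\omega$ are $O(t^{-m})$. By \eqref{eq:scales} it remains to prove that
\begin{equation}\label{eq:small}
|\theta(dQ\,v)|\le Ct\qquad\text{whenever }|v|_1=1.
\end{equation}

\emph{Step 3: proof of \eqref{eq:small}.} We have $dQ\,v=\partial_yR\,v+\sum_j\partial_{b_j}R\,db_j(v)$. The map $R(\cdot,b)$ is $O(t)$-close to the identity in $C^1$. So \eqref{eq:thetai} gives $\theta(\partial_yR\,v)=\theta(v)+O(t+L)$. We claim that
\begin{equation}\label{eq:term}
\theta(\partial_{b_j}R\,db_j(v))=-p_j\,d\zeta_j(v)\,[A_j,B_j]+O(t+Lt^{-m}).
\end{equation}
If $y$ lies in no set $\psi_i(O_1)$ of colour $\fc_j$, then $d\zeta_j(v)=0$ and $db_j(v)=O(t)$, so the claim holds.

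Otherwise $y\in\psi_i(O_1)$ for such an $i$. For small $t_0$ all the flows then stay in $\psi_i(O_2)$. In that chart the $j$-th flow is right multiplication by $e^g$, where $g=b_{j1}A_j+b_{j2}B_j$. Since $[A_j,B_j]$ is central, varying $b_j$ produces a vector on which $\Theta_i$ takes the value $dg(v)-\frac12[g,dg(v)]$. The term $dg(v)$ has size $O(t^{-j})$ and no component in $\fg_s$. Moreover
\[
\tfrac12[g,dg]=\tfrac12t^{2j}\big(p_j\,d\vartheta_j-\sin\vartheta_j\cos\vartheta_j\,dp_j\big)[A_j,B_j]=p_j\,d\zeta_j\,[A_j,B_j]+O(t^2).
\]
The later flows are $O(t^{j+1})$-close to the identity in $C^1$, so they change the value of $\theta_i$ by $O(t)$. Replacing $\theta_i$ by $\theta$ costs $O(Lt^{-j})$. This proves \eqref{eq:term}. Summing over $j$ and using \eqref{eq:decomp} and $L\le t^{m+1}$, we obtain \eqref{eq:small}.
\end{proof}

\begin{corollary}\label{cor:step}
Under the assumptions of Proposition \ref{prop:graph}, with a suitable $L_0$, there are $M\ge2$ and $C_1$ with the following property. If $r>0$ and $\sigma\preceq_{\eps r}\nu$, then there is $P:\W\times\Omega\to\W$ such that $P_\#(\sigma\otimes\PP)\le\nu$, $d(P(y,\omega),y)\le C_1r$, and
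\[
\rho_{r/M}(P(y,\omega),P(y',\omega'))\le\tfrac12M^a\rho_r(y,y')+C_1|\omega-\omega'|.
\]
\end{corollary}

\begin{proof}
If $a>s$, use Lemma \ref{lem:spread} and \eqref{eq:scales}, and take $M$ with $CM^s\le\frac12M^a$. If $a=s$, follow the map of Lemma \ref{lem:spread} by that of Lemma \ref{lem:corr}, with independent parameters. The coefficient of $\rho_r$ is then $C(tM^s+t^{-m}M^{s-1})$. Choose $t\le t_0$ with $Ct\le\frac14$, then $M\ge4Ct^{-m}$, and put $L_0=t^{m+1}$.
\end{proof}

\subsection{Construction of the Lipschitz maps}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Choose the distance on $N$ so that $d^a$ is a distance. Let $K$ be the unit ball of $N$, and let $\mu$ be Haar measure on $K$ with total mass $\kappa$. Thus $\mu(B(x,r))\le\kappa r^q$. The small number $\kappa$ will be chosen last. Constants may now depend also on $N$, $M$ and $C_1$, but not on $\kappa$ or on the scale.

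Put $r_k=M^{-k}$ and fix $y_*\in\W$. We construct maps $f_k:K\to\W$ such that, for a constant $\Lambda$,
\begin{enumerate}
\item[(a)] $\rho_{r_k}(f_k(x),f_k(x'))\le\Lambda\,(d(x,x')/r_k)^a$;
\item[(b)] $(f_k)_\#\mu\preceq_{\eps r_k}\nu$;
\item[(c)] $d(f_{k+1}(x),f_k(x))\le C_1r_k$.
\end{enumerate}
For small $\kappa$ we can take $f_0\equiv y_*$. Given $f_k$, write $r=r_k$ and $\sigma=(f_k)_\#\mu$, and take $P$ from Corollary \ref{cor:step}.

\emph{Step 1: a random candidate.} Let $\{x_i\}$ be a maximal $r$-separated subset of $K$, and put
\[
\chi_i(x)=\min\big\{1,\ (2-(d(x,x_i)/r)^a)^+\big\}.
\]
Let $U_i$ be independent and uniform in $[0,2\pi]^J$. Define
\[
\omega(x)=\sum_i\chi_i(x)U_i\bmod2\pi,\qquad f_{k+1}(x)=P(f_k(x),\omega(x)).
\]
At each $x$ some $\chi_i$ equals $1$, so $\omega(x)$ has law $\PP$. The functions $\chi_i$ are supported in the balls $B(x_i,2r)$, which have bounded overlap. So $|\omega(x)-\omega(x')|\le C_2(d(x,x')/r)^a$. With $\Lambda=2C_1C_2$ we get
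\[
\rho_{r/M}(f_{k+1}(x),f_{k+1}(x'))\le\big(\tfrac12M^a\Lambda+C_1C_2\big)\Big(\frac{d(x,x')}r\Big)^a\le\Lambda\Big(\frac{d(x,x')}{r/M}\Big)^a.
\]
Thus (a) and (c) hold for every outcome.

\emph{Step 2: choice of an outcome.} Let $\delta=\eps r/(3M)$. Using a maximal $\delta/2$-separated set, partition $\W$ into Borel \emph{cells} of diameter at most $\delta$, each containing a ball of radius $\delta/5$. Each cell has measure $\sim r^q$. For cells $R,R'$ set
\[
Z(R,R')=\mu\{x:f_k(x)\in R,\ f_{k+1}(x)\in R'\},\qquad\Delta(R,R')=Z(R,R')-\EE Z(R,R').
\]
These vanish unless $R$ meets $f_k(K)$ and $\dist(R,R')\le C_1r$. Also $\sum_{R'}\Delta(R,R')=0$ for each $R$.

The variables $\omega(x)$ and $\omega(x')$ are independent when $d(x,x')>4r$. Using (b) for $f_k$, we get
\[
\operatorname{Var}Z(R,R')\le\kappa(4r)^q\sigma(R)\le C\kappa r^{2q}.
\]
So the event $|\Delta(R,R')|>\kappa^{1/4}r^q$ has probability at most $C\kappa^{1/2}$. It depends only on those $U_i$ for which $f_k(K\cap B(x_i,2r))$ meets $R$. These images have diameter at most $Cr$, by (a) and \eqref{eq:scales}. Hence each event shares variables with at most $C$ others. For small $\kappa$, the local lemma gives an outcome with
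\begin{equation}\label{eq:disc}
|\Delta(R,R')|\le\kappa^{1/4}r^q\qquad\text{for all }R,R'.
\end{equation}

\emph{Step 3: proof of {\rm(b)}.} Let $E$ be a finite union of cells. Since $P_\#(\sigma\otimes\PP)\le\nu$,
\[
(f_{k+1})_\#\mu(E)\le\nu(E)+\sum_R\sum_{R'\subseteq E}\Delta(R,R').
\]
The inner sum is at most $C\kappa^{1/4}r^q$ by \eqref{eq:disc}. It vanishes unless $R^{C_1r}$ contains both a point $y\in E$ and a point $y'\notin E$.

In that case write $y'=\psi_{y,r}(w)$. The path $t\mapsto\psi_{y,r}(\delta_tw)$, $t\in[0,1]$, joins $y$ to $y'$ within distance $Cr$ of $R$, and it meets $\partial E$. So some cell contained in $E^{2\delta}\setminus E$ lies within distance $Cr$ of $R$. Each cell arises in this way from at most $C$ cells $R$. For small $\kappa$ we conclude that
\[
(f_{k+1})_\#\mu(E)\le\nu(E)+C\kappa^{1/4}\nu(E^{2\delta}\setminus E)\le\nu(E^{2\delta}).
\]
Applying this to the union of the cells that meet a given bounded set yields $(f_{k+1})_\#\mu\preceq_{3\delta}\nu$. This is (b), and the induction is complete.

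\emph{Step 4: the limit.} By (c), the maps $f_k$ converge to a map $f:K\to B(y_*,2C_1)$ with $d(f,f_k)\le2C_1r_k$. If $r_{k+1}<d(x,x')\le r_k$, then (a) and \eqref{eq:scales} give $d(f(x),f(x'))\le Cr_k$. Since $f$ is bounded, it is Lipschitz. By (b),
\[
\kappa\le\nu\big(f_k(K)^{\eps r_k}\big)\le\nu\big(f(K)^{Cr_k}\big).
\]
As $f(K)$ is compact, $\nu(f(K))\ge\kappa$.

The constants are unchanged when the graph is dilated. So there is $c>0$ such that every ball of $\Gamma$ of radius $r$ contains a Lipschitz image of $K$ of measure at least $cr^q$. Among the countable unions of Lipschitz images of $K$ in $\Gamma$, choose one that maximizes a fixed finite measure equivalent to $\nu$. Its complement has no density point, since near such a point we could enlarge the union. Hence the complement is null.
\end{proof}

\subsection{Rectifiability of hypersurfaces}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
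By Lemma \ref{lem:flat}, near each point $p$ the set $S$ coincides with an intrinsic Lipschitz graph over $\TI_pS$ whose constant is as small as we wish. Proposition \ref{prop:graph} applies to it, and countably many such neighbourhoods cover $S$.

The group $(\R,|\cdot|^{1/q})$ has the single weight $q\ge s(s+1)/2>s$. It is a line in the last layer of any Carnot group of step $q$, so it is an admissible model for Cole and Pauls.
\end{proof}

In step 1, Cole--Pauls rectifiability of $C^1$ hypersurfaces is classical.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and of the positive part of Corollary \ref{cor:ALD}]
The tangent groups of the quadric \eqref{eq:S} and of $S_0$ are Carnot groups. So Theorem \ref{thm:pos} applies when $a(N)\ge2$ and $a(N)\ge3$, respectively. A homogeneous subgroup of a Carnot group without nonconstant rectifiable curves has $a(N)\ge2$, because its weights are integers.
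\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:step2}]
If $a(N)>1$, then $a(N)\ge2$ and Theorem \ref{thm:pos} applies. If $a(N)=1$ and $S$ is $N$-rectifiable, then $\TI_pS\cong N$ almost everywhere by Theorem \ref{thm:neg}.

Suppose finally that $\TI_pS\cong N$ for $\HH^q$-a.e.\ $p$. By Section \ref{sub:graphs}, this also holds almost everywhere for a smooth volume on $S$. We argue as in \cite[Section 6]{ALD}. Let $\mathcal D$ be the intersection of $TS$ with the horizontal bundle. Modulo the horizontal bundle, the bracket of two sections of $\mathcal D$ is the Lie bracket of their values. The tangent groups are Carnot groups, so $\mathcal D$ is equiregular of step 2, with nilpotentization $\TI_pS$ at $p$.

Le Donne and Young \cite{LDY} proved that a sub-Riemannian manifold whose nilpotentization is almost everywhere isomorphic to $N$ is covered, up to a null set, by countably many bi-Lipschitz images of subsets of $N$. The inclusion into $\G$ of $S$, with its induced sub-Riemannian structure, is Lipschitz. So $S$ is $N$-rectifiable.
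\end{proof}

\end{document}
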